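\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\umd}{U_{md}}
\newcommand{\emd}{E_{md}}

\title{A short proof of the polygonal approximation theorem\\
for the energy of smooth knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rawdon and Simon proved that the \textit{Minimum Distance Energy} of an
$n$-gon evenly inscribed in a smooth knot approximates the
\textit{M\"obius Energy} of the knot, with an explicit error of order
$n^{-1/4}$. We give a short, self-contained proof by comparing both
energies with one Riemann sum. The resulting bound, $6E_L^3/n$ for a knot
of \textit{Ropelength} $E_L$, is smaller than theirs whenever theirs
applies.
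\end{abstract}

\section{Introduction}

The energy of a smooth knot is usually computed by replacing the knot with
a polygon, and one would like to know the size of the error. For the
M\"obius Energy and the Minimum Distance Energy, Rawdon and Simon \cite{RS}
bounded this error in terms of the number of edges and the ropelength. In
this paper we prove their theorem by a shorter route, and obtain a better
bound.

Section~\ref{results} states the results, and Section~\ref{lemmas}
contains four lemmas. Section~\ref{outline} introduces the Riemann sum,
Section~\ref{bounds} compares it with each energy, and
Section~\ref{final} adds the two errors.

Let $K$ be a $C^2$ simple closed curve in $\mathbb R^3$ of length
$\ell(K)$, and let $C$ be a round circle of the same length. Parameterize
both by arc-length on $T=\mathbb R/\ell(K)\mathbb Z$, by maps $x_K$ and
$x_C$. The \textit{M\"obius Energy} \cite{O,FHW}, normalized to vanish on
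circles, is
\[
E_0(K)=\iint_{T\times T}\left(\frac1{|x_K(t)-x_K(s)|^2}
-\frac1{|x_C(t)-x_C(s)|^2}\right)ds\,dt .
\]
The \textit{thickness radius} $r(K)>0$ is the supremum of those $\rho$ for
which the disks of radius $\rho$, centered on $K$ and normal to it, are
pairwise disjoint \cite{LSDR}. The \textit{Ropelength} is
$E_L(K)=\ell(K)/r(K)$.

For segments $e,e'$ at distance $MD(e,e')$ from each other, put
$\umd(e,e')=|e|\,|e'|/MD(e,e')^2$. For an $n$-gon $P$, let $U'_{md}(P)$ be
the sum of $\umd(e,e')$ over ordered pairs of distinct, non-adjacent
edges. Simon's \textit{Minimum Distance Energy} \cite{Si}, regularized as
in \cite{RS}, is
\[
\emd(P)=U'_{md}(P)-U'_{md}(\text{regular $n$-gon}).
\]
None of $E_0$, $E_L$, $\emd$ changes under scaling.

The proof in \cite{RS} sorts pairs of edges into four zones, two of which
meet at a fractional power of the mesh size. It rests on Schur's
comparison theorem and on the description of thickness in \cite{LSDR}. Its
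rate $n^{-1/4}$ is the one recorded in the survey \cite{Sc2}, and we know
of no later proof. The same rate appears in \cite{RW}, where a smooth knot
is inscribed in a polygon. For a different discrete energy, the sum over
pairs of vertices used by Kim and Kusner \cite{KK}, Scholtes \cite{Sc1}
obtained the rate $n^{-1+\varepsilon}$, allowing $C^{1,1}$ curves and
uneven subdivisions.

Our Riemann sum is a variant of that vertex sum. The main point is that
the inverse square $f$ of the chord length satisfies $f''=6f^2+O(f)$ on
every thick curve, for near and distant points alike. So the leading
singularities for $K$ and $C$ cancel even after two differentiations, and
the midpoint rule can be used up to the cells that touch the diagonal.
This removes the cut-off and the zones built around it. Apart from
calculus, the only result we quote is Fenchel's theorem \cite{Fen}: a
closed $C^2$ space curve has total curvature at least $2\pi$.

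\section{Main results and notation}\label{results}

We use the following notation.
\begin{itemize}
\item $\delta=\ell(K)/n$ is the mesh size.
\item $P_n$ is the polygon with consecutive vertices $x_K(i\delta)$,
$i\in\mathbb Z/n\mathbb Z$.
\item $\arc(s,t)$ is the distance from $s$ to $t$ in $T$.
\end{itemize}

\begin{thm}[Error Bound]\label{explicit}
If $K$ is a $C^2$ knot and $n>E_L(K)$, then
\[
|E_0(K)-\emd(P_n)|\le 6\,\frac{E_L(K)^3}{n}.
\]
\end{thm}

This implies all three forms of the bound in \cite[Theorem 1]{RS}, as we
check in Section~\ref{final}. Letting $n$ grow gives the second theorem
of \cite{RS}.

\begin{thm}[Approximation Theorem]\label{approaches}
For every $C^2$ knot $K$, $\emd(P_n)\to E_0(K)$ as $n\to\infty$.
\end{thm}

From now on we scale $K$ so that $r(K)=1$, and write $L=\ell(K)=E_L(K)$.
The hypothesis $n>E_L(K)$ then reads $\delta<1$. We also put
\[
w(a)=\frac1{a^2}+\frac14\qquad(a>0).
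\]

\section{The lemmas}\label{lemmas}

In this section $x:T\to\mathbb R^3$ is a unit-speed parameterization of
any $C^2$ knot with thickness radius at least $1$, and
$f(s,t)=|x(t)-x(s)|^{-2}$ for $s\ne t$. The lemmas will be applied to both
$K$ and $C$.

\subsection{Lemmas about thickness and chords}

The first lemma is Federer's inequality for sets of positive reach
\cite[Theorem 4.8(7)]{Fed}. The second is a weak form of a chord bound
known from \cite{RS} and \cite{BLW}. Both have short direct proofs.

\begin{lem}\label{normal}
Let $z=x(t)-x(s)$, and let $z^\perp$ be the component of $z$ orthogonal to
$x'(t)$. Then $|z^\perp|\le\frac12|z|^2$. Moreover, $|x''|\le1$
everywhere.
\end{lem}

\begin{proof}
Take a unit vector $\nu\perp x'(t)$ and $0<\rho<1$, and put
$p=x(t)-\rho\nu$. If $y$ is a point of the knot nearest to $p$, then $p$
lies in the closed normal disk of radius $\rho$ at $y$. It also lies in
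the one at $x(t)$, so $y=x(t)$. Hence $|z-\rho\nu|=|p-x(s)|\ge\rho$, that
is, $2\rho\,\nu\cdot z\le|z|^2$. Maximize over $\nu$ and let $\rho\to1$ to
get the first claim. The second follows on letting $s\to t$, since
$z^\perp=-\frac12(s-t)^2x''(t)+o((s-t)^2)$ and $|z|\le|s-t|$.
\end{proof}

\begin{lem}\label{chord}
If $a=\arc(s,t)>0$, then $a^{-2}\le f(s,t)\le w(a)$.
\end{lem}

\begin{proof}
The lower bound says that a chord is no longer than its arc. For the upper
bound, fix $s$ and put $c(u)=|x(u)-x(s)|$. We may assume $c(t)<2$, since
otherwise $f(s,t)\le\frac14$. Put $\lambda=\sqrt{1-c(t)^2/4}>0$. By
Lemma~\ref{normal}, wherever $0<c\le c(t)$ we have
\[
(c')^2=1-|z^\perp|^2/c^2\ge1-c^2/4\ge\lambda^2 .
\]
Move $u$ away from $t$ in the direction in which $c$ decreases. Since $c'$
is continuous for $u\ne s$, the function $c$ keeps decreasing, at rate at
least $\lambda$, until $u$ reaches $s$. The distance traveled is at least
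$a$, so $c(t)\ge\lambda a$. Squaring and dividing by $a^2c(t)^2$ gives
$a^{-2}\ge f(s,t)-\frac14$.
\end{proof}

\begin{lem}\label{ode}
For $s\ne t$, we have $|\partial_t^2f-6f^2|\le3f$.
\end{lem}

\begin{proof}
Let $q=|z|^2=1/f$, and let primes denote $\partial_t$. Then
$(q')^2=4(z\cdot x')^2=4(q-|z^\perp|^2)$. Also $q''=2+2z^\perp\cdot x''$,
because $x''\perp x'$. Therefore
\[
f''=\frac{2(q')^2}{q^3}-\frac{q''}{q^2}
=6f^2-\frac{8|z^\perp|^2}{q^3}-\frac{2z^\perp\cdot x''}{q^2}.
\]
By Lemma~\ref{normal}, the last two terms have absolute values at most
$2f$ and $f$.
\end{proof}

\subsection{A lemma about pairs of edges}

Put $v_i=x(i\delta)$ and $e_i=[v_i,v_{i+1}]$. The next lemma replaces the
distance between two edges by the distance between the two vertices that
face each other along the knot. It uses two observations of \cite{RS}, in
cruder forms that suffice here: for nearby edges these distances are
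equal, and every edge stays close to its arc.

\begin{lem}\label{edges}
If $\delta<1$ and $1\le k\le n/2-1$, then
\[
-\tfrac14\delta^4w(k\delta)\le
\umd(e_{i-1},e_{i+k})-\delta^2f\bigl(i\delta,(i+k)\delta\bigr)
\le4\delta^3 .
\]
\end{lem}

\begin{proof}
Let $m=MD(e_{i-1},e_{i+k})$ and $b=|v_{i+k}-v_i|$, so that
$m\le b\le m+2\delta$. By Lemma~\ref{chord}, $b^{-2}\le w(k\delta)$, and
every edge $e$ satisfies
$\delta^2\ge|e|^2\ge1/w(\delta)\ge\delta^2-\frac14\delta^4$. Together with
$m\le b$, this gives the lower bound. For the upper bound it is enough to
show that $m^{-2}-b^{-2}\le4\delta$.

Suppose $k\delta\le\sqrt3$. The chord vector of an arc of length $h<2$ is
$h$ times the mean of $x'$ over the arc. As $|x''|\le1$, this mean is
within $h/2$ of the unit tangent at either end, so it makes an angle of at
most $\arcsin(h/2)$ with that tangent. This angle is at most $30^\circ$
for an edge, and at most $60^\circ$ for the chord $B=v_{i+k}-v_i$. Thus
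both edges, oriented along the knot, have nonnegative inner product with
$B$. For $y\in e_{i-1}$ and $y'\in e_{i+k}$ we get
\[
(y'-y)\cdot B=(y'-v_{i+k})\cdot B+b^2+(v_i-y)\cdot B\ge b^2 ,
\]
and hence $m=b$.

Suppose $k\delta>\sqrt3$. The arcs spanned by the two edges are at
arc-distance $k\delta$ from each other. By Lemma~\ref{chord}, their
distance in space is at least $w(\sqrt3)^{-1/2}=\sqrt{12/7}>\frac54$. As
$|x''|\le1$, the error bound for linear interpolation puts each point of
an edge within $\delta^2/8<\frac18$ of its arc. So $m>1$, and
$m^{-2}-b^{-2}\le2(b-m)/m^3\le4\delta$.
\end{proof}

\section{Outline of the proof of Theorem \ref{explicit}}\label{outline}

By Lemma~\ref{normal}, the total curvature of $K$ is at most $L$, so
Fenchel's theorem gives $L\ge2\pi$. The circle $C$ therefore has radius,
and thickness radius, at least $1$, and the lemmas hold for it as well as
for $K$. Write $f_K$ and $f_C$ for the two functions $f$. Put $F=f_K-f_C$
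off the diagonal of $T\times T$ and $F=0$ on it, so that
$E_0(K)=\iint F$. The function $F$ is symmetric. Off the diagonal it is
$C^2$, and
\begin{equation}\label{F}
|F|\le\tfrac14,\qquad
|\partial_s^2F|,\ |\partial_t^2F|\le9\,w(\arc(s,t)).
\end{equation}
Indeed, by Lemma~\ref{chord}, $f_K$ and $f_C$ lie in a common interval of
length $\frac14$ whose upper end is $w(\arc(s,t))$. Lemma~\ref{ode} then
gives
$|\partial_t^2F|\le(6|F|+3)(f_K+f_C)\le\frac92\cdot2w(\arc(s,t))$.

We shall compare each energy with the Riemann sum
\[
S=\delta^2\sum_{i,j\in\mathbb Z/n\mathbb Z}F(i\delta,j\delta).
\]
Both comparisons involve the same error term,
\begin{equation}\label{W}
W=2n\delta^4\sum_{1\le k\le n/2}w(k\delta)
\le\frac{\pi^2}3L\delta+\frac14L^2\delta^2 ,
\end{equation}
where the inequality uses $\sum k^{-2}=\pi^2/6$ and $n\delta=L$.

\section{Proofs for the two energies}\label{bounds}

\subsection{Bound for $E_0$}

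\begin{prop}\label{smooth}
$|E_0(K)-S|\le\frac32L\delta+\frac34W$.
\end{prop}

\begin{proof}
Tile $T\times T$ by the squares of side $\delta$ centered at the points
$(i\delta,j\delta)$. On each square we compare the integral of $F$ with
$\delta^2F(i\delta,j\delta)$.

On the $3n$ squares with $j-i\in\{-1,0,1\}$, the error is at most
$\delta^2/2$, because $|F|\le\frac14$. These contribute at most
$\frac32L\delta$.

Every other square has $\arc(i\delta,j\delta)=(k+1)\delta$ with
$1\le k\le n/2-1$, and each $k$ occurs at most $2n$ times. On such a
square $\arc(s,t)\ge k\delta$. The midpoint rule, applied in each variable
in turn, and \eqref{F} bound the error by
\[
\frac{\delta^4}{24}\bigl(\sup|\partial_s^2F|+\sup|\partial_t^2F|\bigr)
\le\tfrac34\delta^4w(k\delta).
\]
These squares contribute at most $\frac34W$.
\end{proof}

\subsection{Bound for $\emd$}

\begin{prop}\label{polygon}
$|\emd(P_n)-S|\le4L^2\delta+\frac34L\delta+\frac14W$.
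\end{prop}

\begin{proof}
Let $e_i$ be the edges of $P_n$, and $g_i$ those of the regular $n$-gon
with vertices $x_C(i\delta)$. Then
\[
\emd(P_n)=\sum_{i=1}^n\sum_{d=2}^{n-2}
\bigl(\umd(e_i,e_{i+d})-\umd(g_i,g_{i+d})\bigr).
\]
Match the term $(i,d)$ with the term of $S$ indexed by the two facing
vertices, namely
\[
(i+1,\,i+d)\ \text{ if } d\le n/2,\qquad
(i,\,i+d+1)\ \text{ if } d>n/2 .
\]
The number of edges between these vertices is $k=\min(d,n-d)-1$, and each
$k$ occurs at most $2n$ times. Apply Lemma~\ref{edges} to $K$ and to $C$,
reversing the order of the two edges if $d>n/2$, and subtract. This shows
that matched terms differ by at most
$4\delta^3+\frac14\delta^4w(k\delta)$. The sum of these errors is at most
$4n^2\delta^3+\frac14W=4L^2\delta+\frac14W$.

The two vertex indices differ by $d-1$ in the first case and by $d+1$ in
the second. Distinct values of $d$ thus give distinct differences modulo
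$n$, so the matching is one-to-one. It leaves out $n^2-n(n-3)=3n$ terms of
$S$, each of absolute value at most $\delta^2/4$. These contribute at most
$\frac34L\delta$.
\end{proof}

\section{Putting the bounds together}\label{final}

Add Propositions~\ref{smooth} and \ref{polygon}, and use \eqref{W},
$\delta<1$ and $\frac94+\frac{\pi^2}3<2\pi\le L$:
\[
|E_0(K)-\emd(P_n)|\le4L^2\delta+\tfrac94L\delta+W
\le\tfrac{17}4L^2\delta+\Bigl(\tfrac94+\tfrac{\pi^2}3\Bigr)L\delta
\le6L^2\delta=\frac{6L^3}{n}.
\]
Since $L=E_L(K)$, this proves Theorem~\ref{explicit}, and with it
Theorem~\ref{approaches}. \qed

\medskip
Finally, we recover the bounds of \cite[Theorem 1]{RS}. For $n>L$ these
are
\[
3.82\frac{L^{5/4}}{n^{1/4}}+3\frac{L^{11/4}}{n^{7/4}}
+542.84\frac{L^{3/2}}{n^{1/2}}+0.56\frac{L^4}{n^2}
+1.60\frac{L^5}{n^2}+7.76\frac{L^4}{n}
\]
and $550L^{5/4}n^{-1/4}+10L^4/n$. For $n>L^{11/3}$ there is also the bound
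$560L^{5/4}n^{-1/4}$. As $L\ge2\pi>6$, we have $6L^3/n<L^4/n$, which is
less than the last term alone in each of the first two bounds. If
$n>L^{11/3}$, then $L^4/n<L^{5/4}n^{-1/4}$, which gives the third.

\end{document}
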